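\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[A short proof for BSDEs in general spaces]{A short proof of existence and uniqueness for BSDEs in general spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Cohen and Elliott for backward stochastic differential equations in a general filtration, where the driver is integrated against a deterministic measure $\mu$ which may have atoms. We take the driver process as the unknown and measure it in $L^1$ in time and $L^2$ in probability, with the weight $\exp(\beta\mu_{t-})$. In this norm the Picard map is a contraction on the whole time interval, under exactly the original condition on the jumps of $\mu$. The proof uses no It\^o formula, Stieltjes exponential or subdivision of the interval.
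\end{abstract}

\maketitle

\section{Introduction}

Since the work of Pardoux and Peng \cite{PP}, backward stochastic differential equations (BSDEs) with Lipschitz drivers have been solved by Picard iteration. Cohen and Elliott \cite{CE} extended this theory to equations
\[
dY_t=-F(\omega,t,Y_{t-},Z_t)\,d\mu_t+\sum_i Z^i_t\,dM^i_t,\qquad Y_T=Q,
\]
in which the martingales $M^i$ are supplied by the filtration and $\mu$ is a deterministic Stieltjes measure, possibly with atoms. Let $c_t\le c$ and $c$ be the squared Lipschitz coefficients of $F$ in $y$ and in $z$, respectively. Their main result \cite[Theorem 6.1]{CE} gives a unique square-integrable solution provided that
\begin{equation}\label{eq:firm}
c_t(\Delta\mu_t)^2<1\qquad\text{for all }t.
\end{equation}
The difficulty lies in two features of this condition: the constant $1$ is sharp, and the coefficient in $z$ does not appear.

The proof in \cite{CE} begins by developing Stieltjes exponentials, their inverses and the associated integrating factors. These are combined with It\^o's formula to give an a priori estimate containing two adjustable functions. Two nested Picard iterations then solve the equation when $\mu_T\le1$ and $c_t\Delta\mu_t<1$. The general case follows by changing the integrator and pasting solutions along a partition.

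Later work has allowed random integrators. For equations driven by a random measure, Bandini \cite{B} reaches the analogue of \eqref{eq:firm} with a single contraction. Hers is the shortest earlier argument for such a condition that we know. It applies It\^o's formula with a Dol\'eans-Dade weight, estimates the continuous and jump parts separately, and tunes three auxiliary predictable processes. Papapantoleon, Possama\"i and Saplaouras \cite{PPS} and Possama\"i and Rodrigues \cite{PR} treat much more general data by developing the method of El Karoui and Huang \cite{EH}, and the BSDE estimates of \cite{PR} avoid It\^o's formula. However, the jump conditions in \cite{PPS,PR} also involve the coefficient in $z$, so these results do not contain the theorem of \cite{CE}.

In this paper we prove that theorem in full (Theorem \ref{thm:main}) by changing the norm. The arguments above are all quadratic in time. We use an $L^1$ norm in time, so that it is enough to follow the effect of the driver at one instant $s$ and then integrate over $s$. The driver is predictable, so its value at $s$ affects $Y_{t-}$ only for $t\le s$, and $Z_t$ only for $t<s$. An ordinary exponential weight makes the effect on all times $t<s$ as small as we wish. What remains is the effect on $Y_{s-}$, which contributes the factor $\sqrt{c_s}\,\Delta\mu_s$. This is less than $1$ precisely under \eqref{eq:firm}.

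Several ingredients have been used before. Exponentially weighted norms go back to Bielecki \cite{Bi}. Liang, Lyons and Qian \cite{LLQ} take the finite variation part of $Y$ as the unknown. For $d\mu=dt$, Cheridito and Nam \cite[Section 3]{CN} estimate the driver in $L^1(dt;L^2(\bP))$ on short intervals, using the Minkowski and Cauchy--Schwarz inequalities. The fact that $Z$ at an atom does not depend on the driver at that atom is familiar from discrete time, and Cohen \cite[Section 2.1]{C} uses it to step across finitely many large atoms. Our contribution is to show that the $L^1$ norm, with a left-continuous weight, handles the atoms and the continuous part of $\mu$ together and gives the sharp constant.

\section{Martingale representations}

We keep the standing assumptions of \cite{CE}. The filtration $\{\cF_t\}_{t\in[0,T]}$ on $(\Omega,\cF,\bP)$ is complete and right continuous, $\cF_0$ is trivial and $L^2(\cF_T)$ is separable. Martingales are taken to be c\`adl\`ag. The following classical result defines the martingales which appear in the equation.

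\begin{theorem}[Davis and Varaiya \cite{DV}]\label{thm:DV}
There is a finite or countable family of square-integrable martingales $M^1,M^2,\dots$, with $\langle M^i,M^j\rangle=0$ for $i\ne j$, such that each square-integrable martingale $N$ can be written as
\[
N_t=N_0+\sum_i\int_{]0,t]}Z^i_u\,dM^i_u,
\]
where the $Z^i$ are predictable and $E[\sum_i\int_{]0,T]}(Z^i_u)^2\,d\langle M^i\rangle_u]<\infty$.
\end{theorem}

Fix a dimension $K$. We write $\|\cdot\|$ and $x^*y$ for the Euclidean norm and inner product on $\R^K$, and $\R^{K\times\infty}$ for the space of sequences in $\R^K$. We abbreviate $L^2(\R^K;\cF_T)$ to $L^2$, with norm $\|\xi\|_2=E[\|\xi\|^2]^{1/2}$.

\begin{definition}
The space $S^2$ consists of the adapted $\R^K$-valued processes $Y$ with $E[\sup_t\|Y_t\|^2]<\infty$, up to indistinguishability. The space $H^2_M$ consists of the predictable $\R^{K\times\infty}$-valued processes $Z$ for which
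\[
E\Big[\sum_i\int_{]0,T]}\|Z^i_t\|^2\,d\langle M^i\rangle_t\Big]
\]
is finite, modulo those for which it is zero.
\end{definition}

Apply Theorem \ref{thm:DV} to each coordinate. By the isometry of the stochastic integral, for every $\xi\in L^2$ there is exactly one $\cZ(\xi)\in H^2_M$ with
\[
E[\xi|\cF_t]=E[\xi]+\sum_i\int_{]0,t]}\cZ^i_u(\xi)\,dM^i_u,\qquad t\in[0,T].
\]
The map $\cZ:L^2\to H^2_M$ is linear and onto.

\section{BSDEs in general spaces: The setting}

Let $\mu$ be a deterministic, finite, nonnegative Borel measure on $]0,T]$. We write $\mu_t=\mu(]0,t])$, $\mu_{t-}=\mu(]0,t[)$ and $\Delta\mu_t=\mu(\{t\})$. In \cite{CE} every nonempty open interval is also required to have positive mass, but we shall not need this.

\begin{definition}
On the predictable $\sigma$-algebra, consider the measure $A\mapsto E[\int I_A\,d\langle M^i\rangle]$. Let $\phi^i$ be the density of its absolutely continuous part with respect to $\mu\times\bP$. For $z\in\R^{K\times\infty}$ and $Z\in H^2_M$, set
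\[
\|z\|_{M_t}^2=\sum_i\|z^i\|^2\phi^i_t,\qquad
\|Z_t\|_{2,M}=E\big[\|Z_t\|_{M_t}^2\big]^{1/2}.
\]
\end{definition}

A nonnegative measure dominates its absolutely continuous part. Hence, for $Z=\cZ(\xi)$ and $r\in[0,T]$, the isometry gives
\begin{equation}\label{eq:iso}
\begin{split}
\int_{]r,T]}\|Z_t\|_{2,M}^2\,d\mu_t
&\le E\Big[\sum_i\int_{]r,T]}\|Z^i_t\|^2\,d\langle M^i\rangle_t\Big]\\
&=\big\|\xi-E[\xi|\cF_r]\big\|_2^2\le\|\xi\|_2^2 .
\end{split}
\end{equation}

\begin{definition}
A \emph{driver} is a map $F:\Omega\times[0,T]\times\R^K\times\R^{K\times\infty}\to\R^K$ which is measurable for the product of the predictable and Borel $\sigma$-algebras. We suppress its argument $\omega$. Given $Q\in L^2$, a \emph{solution} of the BSDE with data $(F,Q)$ is a pair $(Y,Z)\in S^2\times H^2_M$, with $Y$ c\`adl\`ag, such that almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:BSDE}
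Q=Y_t-\int_{]t,T]}F(u,Y_{u-},Z_u)\,d\mu_u+\sum_i\int_{]t,T]}Z^i_u\,dM^i_u .
\end{equation}
\end{definition}

\section{An inequality for Stieltjes integrals}

We need one elementary bound, which holds whatever the size of the atoms.

\begin{lemma}\label{lem:weight}
For $\beta>0$ and $s\in\,]0,T]$,
\[
\int_{]0,s[}e^{\beta\mu_{t-}}\,d\mu_t\le\beta^{-1}e^{\beta\mu_{s-}}.
\]
\end{lemma}

\begin{proof}
The integral $\int_{]0,s[}(\mu_{t-})^n\,d\mu_t$ is the product measure of the set of points in $]0,s[^{\,n+1}$ whose last coordinate is strictly the largest. Permuting coordinates gives $n+1$ disjoint sets of this measure, so it is at most $(\mu_{s-})^{n+1}/(n+1)$. Multiply by $\beta^n/n!$ and sum over $n\ge0$.
\end{proof}

\section{Existence of BSDE solutions: A single contraction}

The following is \cite[Theorem 6.1]{CE}, without the assumption on the support of $\mu$.

\begin{theorem}\label{thm:main}
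Suppose that the driver $F$ has the following properties:
\begin{itemize}
\item $E[\int_{]0,T]}\|F(t,0,0)\|^2\,d\mu_t]<\infty$;
\item there are a constant $c$ and a measurable deterministic function $c_t\in[0,c]$, with $c_t(\Delta\mu_t)^2<1$ for every $t$, such that $\mu\times\bP$-a.e., for all $y,y',z,z'$,
\[
\|F(t,y,z)-F(t,y',z')\|^2\le c_t\|y-y'\|^2+c\|z-z'\|_{M_t}^2 .
\]
\end{itemize}
Then \eqref{eq:BSDE} has exactly one solution $(Y,Z)\in S^2\times H^2_M$ for each $Q\in L^2$.
\end{theorem}

The numbers $\sqrt{c_t}\,\Delta\mu_t$ are all less than $1$. Their sum is at most $\sqrt c\,\mu_T$, so only finitely many exceed $1/2$. Therefore
\[
\gamma:=\sup_t\sqrt{c_t}\,\Delta\mu_t<1 .
\]
Fix $\beta>0$ so large that
\begin{equation}\label{eq:theta}
\theta:=\gamma+\frac{\sqrt c}{\beta}+\sqrt{\frac{c}{2\beta}}<1,
\end{equation}
and put $w_t=e^{\beta\mu_{t-}}$. Note that $1\le w_t\le e^{\beta\mu_T}$.

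\begin{definition}
Let $\cL$ be the space of predictable $\R^K$-valued processes $f$, up to $\mu\times\bP$-null sets, such that
\[
\|f\|_{\cL}:=\int_{]0,T]}w_t\|f_t\|_2\,d\mu_t<\infty .
\]
\end{definition}

This is a Banach space, by the usual argument: if $\sum_n\|f^n\|_{\cL}<\infty$, then monotone convergence shows that $\sum_nf^n$ converges absolutely almost everywhere, and its sum is predictable and is also the limit in norm. For $f\in\cL$ and $r\in[0,T]$, Minkowski's integral inequality reads
\begin{equation}\label{eq:mink}
\Big\|\int_{]r,T]}\|f_s\|\,d\mu_s\Big\|_2\le\int_{]r,T]}\|f_s\|_2\,d\mu_s<\infty .
\end{equation}

The proof of the theorem rests on two lemmas. The first is the standard solution of a BSDE whose driver does not depend on $(y,z)$.

\begin{lemma}\label{lem:linear}
For $f\in\cL$ and $Q\in L^2$, the BSDE with data $(f,Q)$ has exactly one solution, namely
\[
Y_t=E\Big[Q+\int_{]t,T]}f_s\,d\mu_s\,\Big|\,\cF_t\Big],\qquad
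Z=\cZ\Big(Q+\int_{]0,T]}f_s\,d\mu_s\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mink}, $\xi=Q+\int_{]0,T]}f_s\,d\mu_s$ belongs to $L^2$. The BSDE is equivalent to $Y_T=Q$ together with
\[
Y_t+\int_{]0,t]}f_s\,d\mu_s=Y_0+\sum_i\int_{]0,t]}Z^i_s\,dM^i_s,\qquad t\in[0,T].
\]
For $Z\in H^2_M$, these hold if and only if both sides equal the martingale $E[\xi|\cF_t]$. This determines $Y$ and $Z$ as stated, and $Y\in S^2$ by Doob's inequality and \eqref{eq:mink}.
\end{proof}

The second lemma contains all the estimates.

\begin{lemma}\label{lem:key}
Let $h\in\cL$, and let $(Y,Z)$ solve the BSDE with data $(h,0)$. Then
\begin{align}
\int_{]0,T]}w_t\sqrt{c_t}\,\|Y_{t-}\|_2\,d\mu_t
&\le\Big(\gamma+\frac{\sqrt c}{\beta}\Big)\|h\|_{\cL},\label{eq:Y}\\
\int_{]0,T]}w_t\|Z_t\|_{2,M}\,d\mu_t
&\le\frac{1}{\sqrt{2\beta}}\,\|h\|_{\cL}.\label{eq:Z}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{lem:linear} and \eqref{eq:mink} give $\|Y_r\|_2\le\int_{]r,T]}\|h_s\|_2\,d\mu_s$. Letting $r\uparrow t$, we obtain $\|Y_{t-}\|_2\le\int_{[t,T]}\|h_s\|_2\,d\mu_s$ by Fatou's lemma. By Fubini's theorem, the left side of \eqref{eq:Y} is therefore at most
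\[
\int_{]0,T]}\Big(\int_{]0,s]}w_t\sqrt{c_t}\,d\mu_t\Big)\|h_s\|_2\,d\mu_s .
\]
In the inner integral, the point $t=s$ contributes at most $\gamma w_s$, and $]0,s[$ contributes at most $\sqrt c\,w_s/\beta$ by Lemma \ref{lem:weight}. This proves \eqref{eq:Y}.

For \eqref{eq:Z}, define
\[
p(\xi)=\int_{]0,T]}w_t\|\cZ_t(\xi)\|_{2,M}\,d\mu_t,\qquad\xi\in L^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:iso}, $p$ is a continuous seminorm on $L^2$. The left side of \eqref{eq:Z} is $p(\xi_0)$, where $\xi_0=\int_{]0,T]}h_s\,d\mu_s$.

Suppose that $\xi\in L^2$ is $\cF_{s-}$-measurable. Then $E[\xi|\cF_r]\to\xi$ in $L^2$ as $r\uparrow s$, so \eqref{eq:iso} shows that $\|\cZ_t(\xi)\|_{2,M}=0$ for $\mu$-almost every $t$ in the \emph{closed} interval $[s,T]$. We may thus apply the Cauchy--Schwarz inequality on $]0,s[$ alone. Using \eqref{eq:iso}, and then Lemma \ref{lem:weight} with $2\beta$ in place of $\beta$, we get
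\begin{equation}\label{eq:instant}
p(\xi)\le\Big(\int_{]0,s[}w_t^2\,d\mu_t\Big)^{1/2}\|\xi\|_2
\le\frac{w_s}{\sqrt{2\beta}}\,\|\xi\|_2 .
\end{equation}

As $h$ is predictable, $h_s$ is $\cF_{s-}$-measurable, so \eqref{eq:instant} applies to $\xi=h_s$ for $\mu$-almost every $s$. It remains to integrate over $s$. By the Hahn--Banach and Riesz theorems, there is $\eta\in L^2$ such that $E[\eta^*\xi]\le p(\xi)$ for all $\xi\in L^2$, with equality at $\xi_0$. Since $\int E[|\eta^*h_s|]\,d\mu_s\le\|\eta\|_2\|h\|_{\cL}<\infty$, Fubini's theorem gives
\[
p(\xi_0)=\int_{]0,T]}E[\eta^*h_s]\,d\mu_s
\le\int_{]0,T]}\frac{w_s}{\sqrt{2\beta}}\,\|h_s\|_2\,d\mu_s,
\]
which is \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(Y,Z)$ and $(Y',Z')$ belong to $S^2\times H^2_M$, with $Y$ and $Y'$ c\`adl\`ag. Taking expectations and square roots in the Lipschitz bound, we have, for $\mu$-almost every $t$,
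\begin{equation}\label{eq:lip}
\begin{split}
&\|F(t,Y_{t-},Z_t)-F(t,Y'_{t-},Z'_t)\|_2\\
&\qquad\le\sqrt{c_t}\,\|Y_{t-}-Y'_{t-}\|_2+\sqrt c\,\|Z_t-Z'_t\|_{2,M}.
\end{split}
\end{equation}

\emph{Step 1: Solutions as fixed points.}
The functions $\|F(t,0,0)\|_2$, $\|Y_{t-}\|_2$ and $\|Z_t\|_{2,M}$ are square integrable for the finite measure $\mu$, the last by \eqref{eq:iso}. So \eqref{eq:lip}, with $(Y',Z')=(0,0)$, shows that the predictable process $F(t,Y_{t-},Z_t)$ belongs to $\cL$. By \eqref{eq:lip} and \eqref{eq:iso}, its class in $\cL$ depends only on the classes of $Y$ and $Z$.

For $f\in\cL$, let $(Y^f,Z^f)$ be the solution with data $(f,Q)$, and define $\Phi:\cL\to\cL$ by
\[
\Phi(f)_t=F(t,Y^f_{t-},Z^f_t).
\]
If $\Phi(f)=f$, then $(Y^f,Z^f)$ solves \eqref{eq:BSDE}. Conversely, let $(Y,Z)$ solve \eqref{eq:BSDE} and put $f_t=F(t,Y_{t-},Z_t)$. Then $f\in\cL$ and $(Y,Z)=(Y^f,Z^f)$ by Lemma \ref{lem:linear}, so $\Phi(f)=f$. It is therefore enough to show that $\Phi$ has exactly one fixed point.

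\emph{Step 2: The contraction.}
For $f,g\in\cL$, the pair $(Y^f-Y^g,Z^f-Z^g)$ solves the BSDE with data $(f-g,0)$. Integrating \eqref{eq:lip} against $w_t\,d\mu_t$ and applying Lemma \ref{lem:key}, we find
\[
\|\Phi(f)-\Phi(g)\|_{\cL}\le\theta\,\|f-g\|_{\cL},
\]
with $\theta<1$ as in \eqref{eq:theta}. Banach's fixed point theorem completes the proof.
\end{proof}

\begin{remark}
It is well known that equality cannot be allowed in \eqref{eq:firm}. Take $K=1$, $\Delta\mu_T>0$ and $F(t,y,z)=I_{\{t=T\}}\,y/\Delta\mu_T$. Taking the expectation of the jump of \eqref{eq:BSDE} at $T$ gives $E[Q]=0$, so there is no solution for $Q=1$.
\end{remark}

\begin{remark}
The same proof allows unbounded coefficients of the kind used in the Brownian setting by Chen and Wang \cite{CW}. Suppose that
\[
\|F(t,y,z)-F(t,y',z')\|\le a_t\|y-y'\|+b_t\|z-z'\|_{M_t},
\]
where $a,b\ge0$ are deterministic and measurable, $a_t\Delta\mu_t<1$ for all $t$, and $a_t+b_t^2+\|F(t,0,0)\|_2$ is $\mu$-integrable. Put $d\nu=(a+b^2)\,d\mu$ and $w_t=e^{\beta\nu_{t-}}$, and insert the factor $b_t$ in the definition of $p$. Lemma \ref{lem:weight}, applied to $\nu$, gives
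\[
\int_{]0,s[}a_tw_t\,d\mu_t\le\frac{w_s}{\beta},\qquad
\int_{]0,s[}b_t^2w_t^2\,d\mu_t\le\frac{w_s^2}{2\beta}.
\]
Hence $\Phi$ has Lipschitz constant at most $\sup_ta_t\Delta\mu_t+\beta^{-1}+(2\beta)^{-1/2}$, which is less than $1$ for large $\beta$.
\end{remark}

\section{Conclusions}

We have obtained the existence and uniqueness theorem of \cite{CE} from one contraction, with the explicit constant \eqref{eq:theta}. Beyond the representation theorem, which is needed to state the equation, the martingale theory used consists of the isometry, Doob's inequality and $L^2$ convergence. The size of the atoms of $\mu$ enters the estimates only once, as the diagonal term $t=s$ in the proof of \eqref{eq:Y}. This explains why the jump condition involves the Lipschitz coefficient in $y$ and not the one in $z$.

Because expectations are taken before integrating in time, the argument relies on $\mu$ and the Lipschitz coefficients being deterministic, as they are in \cite{CE}. It does not cover the random integrators of \cite{B,PPS,PR}.

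\end{document}
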